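# Eigenframes: a short proof of the San Martin–Seco theorem on Morse and Lyapunov spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** San Martin and Seco proved that the Weyl group permutes the vector-valued Lyapunov and Morse spectra of the chain components of a flow on a flag bundle. They also proved that these spectra lie in disjoint open cones determined by the dynamics. We give a short elementary proof in the same generality. The Lyapunov exponents of a component are exactly the asymptotic eigenvalues of the frames that define it. The Weyl group acts on frames by right multiplication, so the symmetry follows at once. The cone estimate comes from bounding an eigenvalue of a triangular matrix by its norm.

## 1. The theorem

### Setting

Let $G=KAN$ be a connected noncompact semisimple Lie group with finite centre. Write $\mathfrak a=\log A$, $\mathfrak g_\alpha$ for the restricted root spaces, $\mathfrak a^+$ for the open positive chamber, $P=MAN$ for the minimal parabolic subgroup, and $W$ for the Weyl group. We use the same letter for $w\in W$ and for a representative of it in $K$.

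Let $Q\to X$ be a principal $G$-bundle over a compact Hausdorff space. We call the points of $Q$ *frames*. Let $\phi_t$, with $t\in\mathbb Z$ or $t\in\mathbb R$, be a continuous flow on $Q$ that commutes with the right action of $G$ and is chain transitive on $X$. It induces a flow on the flag bundle $E=Q/P$. We write $[q]=qP\in E$.

Choose a $K$-subbundle $R\subset Q$. It is compact. Every frame is uniquely $q=r\,e^{\mathsf a(q)}n$ with $r\in R$, $\mathsf a(q)\in\mathfrak a$ and $n\in N$. The formula
$$\sigma(t,[q])=\mathsf a(\phi_tq)-\mathsf a(q)$$
defines a continuous additive cocycle on $E$.

### The two spectra

The *Lyapunov spectrum* $\Lambda_{\rm Ly}(\mathcal M)$ of a set $\mathcal M\subset E$ consists of the limits
$$\lambda(\xi)=\lim_{t\to+\infty}\sigma(t,\xi)/t,$$
taken over all $\xi\in\mathcal M$ for which the limit exists. Since $\sigma$ is bounded for $0\le t\le1$, it suffices to take the limit along the integers.

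Let $\mathcal U$ be an open cover of $E$. Two points are *$\mathcal U$-close* if some member of $\mathcal U$ contains both. A *$(\mathcal U,T)$-chain* consists of points $\xi_0,\dots,\xi_m$, with $m\geq1$, and times $t_0,\dots,t_{m-1}\ge T$ such that $\phi_{t_i}\xi_i$ is $\mathcal U$-close to $\xi_{i+1}$. Its *exponent* is $\sum_i\sigma(t_i,\xi_i)/\sum_i t_i$. A *chain component* is a maximal set in which every point is joined to every point by a $(\mathcal U,T)$-chain, for all $\mathcal U$ and $T$. The *Morse spectrum* of a chain component $\mathcal M$ is
$$\Lambda_{\rm Mo}(\mathcal M)=\bigcap_{\mathcal U,\ T\ge1}\operatorname{cl}\{\text{exponents of }(\mathcal U,T)\text{-chains with both ends in }\mathcal M\}.$$

Changing $R$ changes $\mathsf a$ by a continuous function on $E$. This changes $\sigma$ by a bounded amount and leaves both spectra unchanged.

### The chain components

The objects in the theorem are defined by the following earlier result of Braga Barros–San Martin [BS] and Patrão–San Martin [PS]. It is a topological statement that says nothing about growth rates, and [SS] also takes it as given.

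> There are $H_\phi\in\operatorname{cl}\mathfrak a^+$ and a continuous $\phi$-invariant map $f:Q\to\operatorname{Ad}(G)H_\phi$, satisfying $f(qg)=\operatorname{Ad}(g^{-1})f(q)$, such that the chain components in $E$ are the sets
> $$\mathcal M(w)=\{[qw]:f(q)=H_\phi\},\qquad w\in W.$$
> The component $\mathcal M^+=\mathcal M(1)$ is an attractor: it has a neighbourhood $U$ with $\bigcap_{T>0}\operatorname{cl}\bigcup_{t\ge T}\phi_tU=\mathcal M^+$.

Let $Z\subset G$ and $W_\phi\subset W$ be the stabilizers of $H_\phi$. Then $Q_\phi=f^{-1}(H_\phi)$ is an invariant $Z$-subbundle, and $\mathcal M(w)=[Q_\phi w]$. Let $\Pi_\phi$ be the set of roots $\alpha$ with $\alpha(H_\phi)>0$. In [SS] this set is written $\Pi^+\setminus\langle\Theta(\phi)\rangle$.

**Theorem (San Martin–Seco [SS]).** *Let $\Lambda$ stand for either $\Lambda_{\rm Ly}$ or $\Lambda_{\rm Mo}$.*

**(A) Symmetry.** *For every $w\in W$,*
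$$\Lambda(\mathcal M(w))=w^{-1}\Lambda(\mathcal M^+).$$
*In particular, $\bigcup_w\Lambda(\mathcal M(w))$ is $W$-invariant. So is $\Lambda_{\rm Ly}(E)$.*

**(B) Localization.** *There is $\mu>0$ such that $\alpha(\lambda)\ge\mu$ for all $\alpha\in\Pi_\phi$ and $\lambda\in\Lambda(\mathcal M^+)$. Any contraction exponent of the linearized flow (defined in §4) can serve as $\mu$.*

**(C) Consequences.**

1. *$\Lambda(\mathcal M(w))$ lies in the open convex cone $w^{-1}\operatorname{int}(W_\phi\operatorname{cl}\mathfrak a^+)$.*
2. *Distinct components have disjoint spectra. The stabilizer of $\Lambda(\mathcal M(w))$ in $W$ is $w^{-1}W_\phi w$.*
3. *$\Lambda(\mathcal M^+)$ meets $s\operatorname{cl}\mathfrak a^+$ for every $s\in W_\phi$. Some point of $\Lambda_{\rm Mo}(\mathcal M^+)$ is annihilated by exactly the same roots as $H_\phi$.*
4. *The flow is chain transitive on $E$ if and only if $0\in\Lambda_{\rm Mo}(\mathcal M^+)$.*

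This contains the five main results listed in the introduction of [SS]. In the numbering of the arXiv version, which we use throughout, (A) is Theorem 8.3 with Corollary 6.8, and (B) is Theorem 7.2 with its extension to Morse exponents.

## 2. Previous work and what is new

The only proof of the full theorem that I know is the original one. Alves and San Martin [AS1] later proved a multiplicative ergodic theorem on flag bundles, which describes the exponents over almost every base point. The sets $\Lambda_{\rm Ly}$, by contrast, involve every point at which the limit exists. Later applications, such as [AS2] and [DK], quote the theorem without proof.

The proof of (A) in [SS] takes place in the symmetric space of $G$. It uses:

- Kaimanovich's two characterizations of sequences that follow a geodesic ray [Ka, Theorems 2.1 and 2.5];
- an inequality for horospherical coordinates, to compute exponents on Bruhat cells (Proposition 6.1);
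- a transfer of regularity to the symmetric space of a Levi subgroup (Proposition 6.3);
- part (B), to locate the asymptotic ray (Lemma 8.1);
- the Bruhat decomposition, to decide which cells meet which component (Proposition 8.2).

The proof of (B) there uses a topological conjugacy with a linear flow and Fenichel's uniformity lemma.

**The contribution of this note is a proof that uses none of these tools.** The list above is replaced by one description of the Lyapunov spectrum, Proposition 2, which is visibly $W$-equivariant. The only analysis behind it is the summation of a geometric series. Parts (A) and (B) become independent, and no result proved in [SS] is used. Besides the description of the components, we use only textbook facts on semisimple groups [Kn], bundles [St] and measures, including Birkhoff's ergodic theorem.

Several ideas are classical. Making a linear system triangular in a moving orthonormal frame is due to Perron [Pe]. Lemma 1 adapts to groups Lyapunov's argument [Ly] that a triangular system whose diagonal coefficients have mean values is regular. For $H=0$, its conclusion is essentially Kaimanovich's horospherical criterion. Lemma 3, which passes from Lyapunov to Morse spectra, is due to Colonius–Kliemann [CK] and Colonius–Fabbri–Johnson [CFJ]; see also [KS] for Hausdorff spaces. It is quoted without proof in [SS]. We prove it by the usual method of empirical measures so that this note is complete.

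## 3. Symmetry of the Lyapunov spectra

### Triangular form

For $H\in\mathfrak a$ put
$$N_H=\exp\sum_{\alpha>0,\ \alpha(H)=0}\mathfrak g_\alpha .$$
The centralizer $Z_H$ of $H$ has the Iwasawa decomposition $Z_H=(K\cap Z_H)AN_H$ [Kn, Ch. VII]. In particular, $Z/(K\cap Z)$ is a Euclidean space, so $Q_\phi$ has a $(K\cap Z)$-subbundle $R_\phi$ [St, §12]. From now on we take $R=R_\phi K$. Since $w^{-1}Zw=Z_{w^{-1}H_\phi}$, we have
$$Q_\phi w=(R_\phi w)\,A\,N_{w^{-1}H_\phi},\qquad R_\phi w\subset R. \tag{1}$$

For $D\in\mathfrak a$ and $n\in N$, the map $\operatorname{Ad}(e^Dn)$ is triangular with respect to the root space decomposition ordered by height. Its diagonal block on $\mathfrak g_\alpha$ is the scalar $e^{\alpha(D)}$.

### Tempered sequences

Give $\mathfrak g$ the inner product defined by the Killing form and the Cartan involution. Let $\|g\|$ be the operator norm of $\operatorname{Ad}g$. It is submultiplicative and $K$-bi-invariant, and $\|e^D\|=\max_\alpha e^{\alpha(D)}$. As $G=KAK$, we get $\|g^{-1}\|=\|g\|\ge1$. Extend the norm to $Q$ by $\|rg\|=\|g\|$ for $r\in R$.

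Call a sequence $(x_k)_{k\ge0}$ in $G$ or in $Q$ *tempered* if $\log\|x_k\|=o(k)$. We need three properties.

- **(T1)** Termwise products and inverses of tempered sequences in $G$ are tempered.
- **(T2)** If $q_k\in Q$ is tempered, then $\mathsf a(q_k)=o(k)$. Indeed, triangularity gives $e^{\alpha(\mathsf a(q))}\le\|q\|$ for every positive or negative root $\alpha$, and the roots span $\mathfrak a^*$.
- **(T3)** A sequence $n_k\in N$ is tempered if and only if $|\log n_k|=O(e^{\varepsilon k})$ for every $\varepsilon>0$. Indeed, $\operatorname{ad}$ is injective, and by nilpotence each of $\operatorname{Ad}n$ and $\operatorname{ad}\log n$ is a fixed polynomial in the other.

**Lemma 1.** *Let $\lambda,H\in\mathfrak a$, and let $p_k=e^{k\lambda}n_k$ with $n_k\in N_H$. If $p_{k+1}p_k^{-1}$ is tempered, then there is $n\in N_H$ such that $p_k\,n\,e^{-k\lambda}$ is tempered.*

*Proof.* List the positive roots vanishing on $H$ as $\alpha_1,\dots,\alpha_d$, in order of nondecreasing height. Put $\mathfrak n_j=\sum_{i\ge j}\mathfrak g_{\alpha_i}$ and $N_j=\exp\mathfrak n_j$. We prove the lemma for sequences $n_k\in N_j$, by descending induction on $j$. The case $N_{d+1}=\{1\}$ is trivial.

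For $u\in N_j$, let $y(u)$ be the $\mathfrak g_{\alpha_j}$-component of $\log u$. Since $[\mathfrak n_j,\mathfrak n_j]\subset\mathfrak n_{j+1}$, the map $y:N_j\to(\mathfrak g_{\alpha_j},+)$ is a homomorphism with kernel $N_{j+1}$. Put $y_k=y(n_k)$ and $c=\alpha_j(\lambda)$. The sequence
$$e^{-\lambda}p_{k+1}p_k^{-1}=e^{k\lambda}\,n_{k+1}n_k^{-1}\,e^{-k\lambda}\in N_j$$
is tempered, and $y$ maps it to $e^{ck}(y_{k+1}-y_k)$. By (T3),
$$|y_{k+1}-y_k|=O(e^{(\varepsilon-c)k})\quad\text{for every }\varepsilon>0.$$
If $c>0$, put $y_*=\lim y_k$ and sum these bounds from $k$ to $\infty$, taking $\varepsilon<c$. If $c\le0$, put $y_*=y_0$ and sum from $0$ to $k-1$. In both cases,
$$|y_*-y_k|=O(e^{(\varepsilon-c)k})\quad\text{for every }\varepsilon>0.$$
So $g_k=\exp\big(e^{ck}(y_*-y_k)\big)$ is tempered, by (T3). Now put
$$p_k'=g_k\,p_k\exp(-y_*)=e^{k\lambda}n_k',\qquad n_k'=\exp(y_*-y_k)\,n_k\exp(-y_*).$$
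Then $y(n_k')=0$, so $n_k'\in N_{j+1}$. Also $p_{k+1}'(p_k')^{-1}=g_{k+1}(p_{k+1}p_k^{-1})g_k^{-1}$ is tempered. By induction, $p_k'n'e^{-k\lambda}$ is tempered for some $n'\in N_H$. By (T1), $n=\exp(-y_*)n'$ has the required property. ∎

### Eigenframes

Call $q\in Q$ an *eigenframe* with *eigenvalue* $\lambda\in\mathfrak a$ if the sequence $\phi_k(q)\,e^{-k\lambda}$ is tempered. For $Q'\subset Q$, let $\operatorname{Eig}(Q')$ be the set of eigenvalues of the eigenframes in $Q'$. The identity
$$\phi_k(qw)\,e^{-kw^{-1}\lambda}=\phi_k(q)\,e^{-k\lambda}\,w$$
shows that
$$\operatorname{Eig}(Q'w)=w^{-1}\operatorname{Eig}(Q'). \tag{2}$$

**Proposition 2.** *Let $H\in\mathfrak a$ and $R'\subset R$, and suppose that $Q'=R'AN_H$ is $\phi$-invariant. Then $\Lambda_{\rm Ly}([Q'])=\operatorname{Eig}(Q')$.*

*Proof.* Let $q\in Q'$ be an eigenframe with eigenvalue $\lambda$. By (T2),
$$\mathsf a(\phi_kq)-k\lambda=\mathsf a\big(\phi_k(q)e^{-k\lambda}\big)=o(k).$$
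So $[q]$ has Lyapunov exponent $\lambda$.

Conversely, let $\xi\in[Q']$ have Lyapunov exponent $\lambda$. Write $\xi=[r]$ with $r\in R'$. By invariance, $\phi_k(r)=r_k\,e^{\sigma(k,\xi)}n_k$ with $r_k\in R'$ and $n_k\in N_H$. Thus
$$\phi_k(r)=r_kh_kp_k,\qquad h_k=e^{\sigma(k,\xi)-k\lambda},\qquad p_k=e^{k\lambda}n_k,$$
and $h_k$ is tempered. The frames
$$\phi_1(r_k)=r_{k+1}\,h_{k+1}(p_{k+1}p_k^{-1})h_k^{-1}$$
lie in the compact set $\phi_1(R)$, so their norms are bounded. By (T1), $p_{k+1}p_k^{-1}$ is tempered. Take $n\in N_H$ from Lemma 1. Then $rn\in Q'$, and
$$\phi_k(rn)\,e^{-k\lambda}=r_kh_k\,(p_kne^{-k\lambda})$$
is tempered. ∎

**Proof of (A) for $\Lambda_{\rm Ly}$.** By (1), Proposition 2 applies to every $Q_\phi w$. Together with (2), it gives
$$\Lambda_{\rm Ly}(\mathcal M(w))=\operatorname{Eig}(Q_\phi w)=w^{-1}\operatorname{Eig}(Q_\phi)=w^{-1}\Lambda_{\rm Ly}(\mathcal M^+).$$
Taking $H=0$ and $R'=R$ gives $\Lambda_{\rm Ly}(E)=\operatorname{Eig}(Q)$. This set is $W$-invariant because $Qw=Q$. ∎

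## 4. Localization of the Lyapunov spectrum

The space $\mathfrak v=\sum_{\alpha\in\Pi_\phi}\mathfrak g_{-\alpha}$ is $\operatorname{Ad}(Z)$-invariant. For $r\in R_\phi$, use (1) to write $\phi_t(r)=r_tp_t$ with $r_t\in R_\phi$ and $p_t\in AN_{H_\phi}\subset Z\cap P$. Put
$$L_t(r)=\operatorname{Ad}(p_t)|_{\mathfrak v}.$$
These maps describe the *linearized flow* on $Q_\phi\times_Z\mathfrak v$ considered in [SS], and they satisfy $L_{s+t}(r)=L_s(r_t)L_t(r)$. A number $\mu>0$ is a *contraction exponent* if, for some constant $B$,
$$\|L_t(r)\|\le Be^{-\mu t}\qquad\text{for all }t\ge0\text{ and }r\in R_\phi .$$

**Proof of (B) for $\Lambda_{\rm Ly}$.** We first show that a contraction exponent exists. Since $p_t\in P$,
$$\phi_t[r\exp Y]=[r_t\exp(L_t(r)Y)]\qquad(r\in R_\phi,\ Y\in\mathfrak v). \tag{3}$$
The parabolic subgroup $ZP$ meets the opposite unipotent radical $\exp\mathfrak v$ only in the identity [Kn, Ch. VII]. Hence
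$$[r\exp Y]\in\mathcal M^+\iff Y=0. \tag{4}$$

Let $U$ be the attracting neighbourhood of $\mathcal M^+$. Since $R_\phi$ is compact, there is $\delta>0$ such that $[r\exp Y]\in U$ whenever $r\in R_\phi$ and $|Y|\le2\delta$. By (4), the compact set
$$S=\{[r\exp Y]:r\in R_\phi,\ Y\in\mathfrak v,\ |Y|=\delta\}$$
is disjoint from $\mathcal M^+$. So $\phi_T(U)\cap S=\emptyset$ for some time $T>0$.

By (3), each linear map $L_T(r)$ sends the ball of radius $2\delta$ to a set that misses the sphere of radius $\delta$. Therefore $\|L_T(r)\|\le\frac12$ for all $r\in R_\phi$. Iterating shows that $(\log2)/T$ is a contraction exponent.

Now let $\mu$ be any contraction exponent. Take $\alpha\in\Pi_\phi$ and $\xi=[r]\in\mathcal M^+$, with $r\in R_\phi$. The map $L_t(r)$ is triangular, and $e^{-\alpha(\sigma(t,\xi))}$ is one of its eigenvalues. Hence
$$e^{-\alpha(\sigma(t,\xi))}\le\|L_t(r)\|\le Be^{-\mu t}.$$
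So $\alpha(\lambda(\xi))\ge\mu$ whenever $\lambda(\xi)$ exists. ∎

*Remark.* The arXiv proof of [SS, Theorem 7.2] asserts that $N_{H_\phi}$ centralizes $\mathfrak v$. This fails in $\mathfrak{sl}_3$ for $H_\phi=\operatorname{diag}(1,1,-2)$, since $[E_{12},E_{31}]=-E_{32}$. The argument above needs only triangularity. The strict inequality printed in [SS, Corollary 7.4] follows from (B) on decreasing $\mu$.

## 5. From Lyapunov spectra to Morse spectra

Parts (A) and (B) are preserved by taking convex hulls. So the following known fact proves them for $\Lambda_{\rm Mo}$. Its proof involves no Lie theory.

**Lemma 3.** *For each chain component $\mathcal M$, the set $\Lambda_{\rm Mo}(\mathcal M)$ is nonempty and compact, and it equals the convex hull of $\Lambda_{\rm Ly}(\mathcal M)$.*

*Proof.* The quotient $\sigma(t,\xi)/t$ is bounded for $t\ge1$. So $\Lambda_{\rm Mo}(\mathcal M)$ is a directed intersection of nonempty compact sets, and is itself nonempty and compact.

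*Convex combinations of Lyapunov exponents are Morse exponents.* Consider a convex combination $\sum_i b_i\lambda(\eta_i)$, with $\eta_i\in\mathcal M$ and $b_i>0$. Fix $(\mathcal U,T)$. The set $\mathcal M$ is compact and invariant. Choose a finite set $F\subset\mathcal M$ such that every point of $\mathcal M$ is $\mathcal U$-close to a point of $F$. Fix a $(\mathcal U,T)$-chain from each point of $F$ to each $\eta_i$.

For large $\ell$, follow the orbit of $\eta_1$ for time $\lfloor b_1\ell\rfloor$, jump to $F$, and take the fixed chain to $\eta_2$. Follow the orbit of $\eta_2$ for time $\lfloor b_2\ell\rfloor$, and continue in this way, ending in $F$. The connecting chains contribute bounded amounts to the total time and to the sum of the cocycle. So the exponents of these $(\mathcal U,T)$-chains tend to $\sum_i b_i\lambda(\eta_i)$ as $\ell\to\infty$.

*Morse exponents are convex combinations of Lyapunov exponents.* Let $\lambda\in\Lambda_{\rm Mo}(\mathcal M)$. For each $(\mathcal U,T)$, choose a $(\mathcal U,T)$-chain with ends in $\mathcal M$ and exponent within $1/T$ of $\lambda$. Let $\nu_{\mathcal U,T}$ be the uniform probability measure on its points $\phi_k\xi_i$, for integers $0\le k<t_i$, counted with multiplicity.

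Every orbit segment in the chain has length at least $T$. Hence $\phi_1$ changes $\nu_{\mathcal U,T}$ by at most $2/T$ in total variation, and
$$\int\sigma(1,\cdot)\,d\nu_{\mathcal U,T}=\frac{\sum_i\sigma(\lceil t_i\rceil,\xi_i)}{\sum_i\lceil t_i\rceil}=\lambda+O(1/T).$$
Let $\mathcal U$ become finer and $T\to\infty$, and pass to a weak-\* convergent subnet. The limit $\nu$ is a $\phi_1$-invariant Radon probability measure with $\int\sigma(1,\cdot)\,d\nu=\lambda$.

We check that $\operatorname{supp}\nu\subset\mathcal M$. Fix $z\in\operatorname{supp}\nu$, an open cover $\mathcal V$ and an integer $\tau\ge1$. Choose an open set $O\ni z$ such that $O$ and $\phi_\tau O$ each lie in a member of $\mathcal V$. Along the subnet,
$$\liminf\nu_{\mathcal U,T}(O)\ge\nu(O)>0,$$
whereas the points with $k<\tau$ or $k>t_i-2\tau$ have total mass at most $3\tau/T$. So one of our chains is a $(\mathcal V,\tau)$-chain that has a point $\phi_k\xi_i\in O$ with $\tau\le k\le t_i-2\tau$.

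At that point, jump to $z$, follow its orbit for time $\tau$, and jump back to $\phi_{k+\tau}\xi_i$. The result is a $(\mathcal V,\tau)$-chain from $\mathcal M$ through $z$ to $\mathcal M$. Since $\mathcal V$ and $\tau$ were arbitrary, the maximality of $\mathcal M$ gives $z\in\mathcal M$.

By Birkhoff's theorem, $\lambda(\xi)$ exists for $\nu$-almost every $\xi$, and $\lambda=\int_{\mathcal M}\lambda(\xi)\,d\nu(\xi)$. In finite dimensions, the mean of a bounded measurable function lies in the convex hull of its values. ∎

## 6. Proof of (C)

**1.** Let $\mathcal C=\{\lambda\in\mathfrak a:\alpha(\lambda)>0\text{ for all }\alpha\in\Pi_\phi\}$. This is an open convex cone, and $\Lambda(\mathcal M(w))\subset w^{-1}\mathcal C$ by (A) and (B).

The closure of $\mathcal C$ is $W_\phi$-invariant and contains $\operatorname{cl}\mathfrak a^+$. Conversely, $W_\phi$ is the Weyl group of the system of roots vanishing on $H_\phi$. So it moves any point of $\operatorname{cl}\mathcal C$ to one at which the positive roots of that system are also nonnegative, that is, into $\operatorname{cl}\mathfrak a^+$. Thus $\operatorname{cl}\mathcal C=W_\phi\operatorname{cl}\mathfrak a^+$, and $\mathcal C$ is the interior of this set.

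**2.** Suppose that $\mathcal C\cap w\mathcal C\ne\emptyset$. This open set contains a regular element, which lies in $s\mathfrak a^+\cap ws'\mathfrak a^+$ for some $s,s'\in W_\phi$. Since $W$ acts simply transitively on chambers, $s=ws'$. Hence $w\in W_\phi$.

So if the spectra of $\mathcal M(w_1)$ and $\mathcal M(w_2)$ meet, then $w_1w_2^{-1}\in W_\phi$. Elements of $W_\phi$ have their representatives in $Z$, so this condition gives $Q_\phi w_1=Q_\phi w_2$ and $\mathcal M(w_1)=\mathcal M(w_2)$.

The spectra are nonempty by Lemma 3, and $u^{-1}\Lambda(\mathcal M(w))=\Lambda(\mathcal M(wu))$ for $u\in W$, by (A). Therefore $u$ stabilizes $\Lambda(\mathcal M(w))$ exactly when $wuw^{-1}\in W_\phi$.

**3.** The set $\Lambda(\mathcal M^+)$ is nonempty, $W_\phi$-invariant and contained in $W_\phi\operatorname{cl}\mathfrak a^+$. So it meets $s\operatorname{cl}\mathfrak a^+$ for each $s\in W_\phi$.

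Averaging over $W_\phi$ gives a $W_\phi$-fixed point $\lambda_0$ in the convex set $\Lambda_{\rm Mo}(\mathcal M^+)$. A root that vanishes on $H_\phi$ has its reflection in $W_\phi$, so it vanishes on $\lambda_0$. By (B), no other root does.

**4.** By (B) and part 3, $0\in\Lambda_{\rm Mo}(\mathcal M^+)$ if and only if $H_\phi=0$. If $H_\phi=0$, then $Q_\phi=Q$ and $\mathcal M^+=E$. Conversely, if $\mathcal M^+=E$, then $\mathfrak v=0$ by (4), so $H_\phi=0$. ∎

## References

[AS1] L. A. Alves and L. A. B. San Martin, *Multiplicative ergodic theorem on flag bundles of semi-simple Lie groups*, Discrete Contin. Dyn. Syst. 33 (2013), 1247–1273.

[AS2] L. A. Alves and L. A. B. San Martin, *Conditions for equality between Lyapunov and Morse decompositions*, arXiv:1405.6565.

[BS] C. J. Braga Barros and L. A. B. San Martin, *Chain transitive sets for flows on flag bundles*, Forum Math. 19 (2007), 19–60.

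[CFJ] F. Colonius, R. Fabbri and R. Johnson, *Chain recurrence, growth rates and ergodic limits*, Ergodic Theory Dynam. Systems 27 (2007).

[CK] F. Colonius and W. Kliemann, *The Morse spectrum of linear flows on vector bundles*, Trans. Amer. Math. Soc. 348 (1996), 4355–4388.

[DK] A. Da Silva and C. Kawan, *Lyapunov exponents and partial hyperbolicity of chain control sets on flag manifolds*, arXiv:1803.05292.

[Ka] V. A. Kaimanovich, *Lyapunov exponents, symmetric spaces, and a multiplicative ergodic theorem for semisimple Lie groups*, J. Soviet Math. 47 (1989), 2387–2398.

[Kn] A. W. Knapp, *Lie Groups Beyond an Introduction*, 2nd ed., Birkhäuser, 2002.

[KS] C. Kawan and T. Stender, *Growth rates for semiflows on Hausdorff spaces*, Preprint 09/2011, Institut für Mathematik, Universität Augsburg.

[Ly] A. M. Lyapunov, *The General Problem of the Stability of Motion*, Kharkov, 1892; English translation, Taylor & Francis, 1992.

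[Pe] O. Perron, *Über eine Matrixtransformation*, Math. Z. 32 (1930).

[PS] M. Patrão and L. A. B. San Martin, *Morse decomposition of semiflows on fiber bundles*, Discrete Contin. Dyn. Syst. 17 (2007).

[SS] L. A. B. San Martin and L. Seco, *Morse and Lyapunov spectra and dynamics on flag bundles*, Ergodic Theory Dynam. Systems 30 (2010), 893–922; arXiv:0709.3278.

[St] N. Steenrod, *The Topology of Fibre Bundles*, Princeton University Press, 1951.
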